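# Super-Poincaré Invariant Koba–Nielsen Formulas for Massive Superstring States

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hybrid formalism is used to compute the scattering of any number of supermultiplets on the leading Regge trajectory, each at an arbitrary mass level. The tree amplitude consists of four supercharges acting on an explicit Koba–Nielsen integral, so SO(3,1) super-Poincaré invariance is manifest. Formulas are given for open strings, closed strings and D-branes, and for the type II one-loop integrand.

## 1. Introduction

In 1996, Berkovits [1] used the hybrid formalism [2] to obtain N-point tree amplitudes with manifest four-dimensional supersymmetry. The external states were massless and independent of the compactification. The massless result was later extended to one loop [3] and to ten-dimensional superspace [4].

Much less is known for massive states. Tree amplitudes with one first-level state and any number of massless states were found in [5]. They were written in pure spinor superspace in [6], where the one-loop four-point amplitude was also computed. With several massive legs or at higher levels, superspace amplitudes have been evaluated at three points and low levels [7]. Beyond this, they have been reduced to OPE brackets or to residues of higher-point amplitudes [7,8].

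The RNS formalism gives low-point amplitudes of the leading trajectory [9] and generating operators for excited states [10], but without manifest supersymmetry. In the hybrid formalism, covariant vertex operators at the first massive level were constructed in [11], and a light-cone basis for all levels in [12].

In this letter, the N-point amplitude will be computed with every leg in a leading Regge supermultiplet of arbitrary level. Any number of legs may be fermions. To our knowledge, this is the first explicit, manifestly supersymmetric formula in which the multiplicity, the number of massive legs and their levels are all unrestricted. The formula also extends to a class of compactification-dependent states, to D-branes, and to one loop.

Two known tools are used. The first is the chiral form of the hybrid variables [13], in which the correlator of the supersymmetric currents can be computed in one step. The second is the labelling of massive multiplets by spinors and Grassmann variables [14].

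## 2. Review

Spinors are contracted by $\langle uv\rangle=u^1v^2-u^2v^1$, and similarly by $[\bar u\bar v]$. Vectors are bispinors with $j\cdot j'=\epsilon_{\alpha\beta}\epsilon_{\dot\alpha\dot\beta}j^{\alpha\dot\alpha}j'^{\beta\dot\beta}$. We write $\theta_u=\langle u\theta\rangle$, $\bar\theta_u=[\bar u\bar\theta]$ and $\theta'=\partial\theta$. Overall constants and Chan–Paton factors are dropped.

In the variables of [13], $x$ is replaced by the chiral coordinate $y$. After rescaling, the free fields satisfy

$$
(j\cdot y)(z)\,(j'\cdot y)(0)\sim j\cdot j'\log z,\quad p_u(z)\theta(0)\sim \frac uz,\quad \bar p_u(z)\bar\theta(0)\sim\frac{\bar u}z,\quad \rho(z)\rho(0)\sim\log z. \tag{2.1}
$$

So $e^{k\cdot y}$ has weight $k^2/2$, and $k^2=-2\alpha' m^2$ for open strings. The supersymmetric currents are

$$
d_u=p_u+(u\bar\theta)\cdot\partial y-\tfrac12(u\bar\theta)\cdot(\theta'\bar\theta),\qquad \bar d_u=\bar p_u,\qquad \Pi=\partial y-\theta'\bar\theta. \tag{2.2}
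$$

The $dd$ and $\bar d\bar d$ OPE's are regular, and

$$
\bar d_u(z)d_v(0)\sim\frac{(v\bar u)\cdot\Pi}{z},\qquad d_u(z)\Pi(0)\sim\frac{u\bar\theta'}z,\qquad \bar d_u(z)\Pi(0)\sim\frac{\theta'\bar u}z. \tag{2.3}
$$

Supersymmetry acts by $\delta\theta=\kappa$, $\delta\bar\theta=\bar\kappa$ and $\delta y=\theta\bar\kappa$.

For any bases with $\langle au\rangle=[\bar b\bar u]=1$, let $d^2=d_ad_u$ and $\bar d^2=\bar d_b\bar d_u$ be the nonsingular operator products. All other products at a point will be normal-ordered with respect to (2.1). The fermionic generators are

$$
G^+=e^{i\rho}d^2+G_C^+,\quad G^-=e^{-i\rho}\bar d^2+G_C^-,\quad \tilde G^+=e^{-2i\rho+iH}\bar d^2+e^{-i\rho}\tilde G_C^+, \tag{2.4}
$$

where the subscript $C$ and the boson $H$ refer to the internal $c=9$ theory.

Physical states are neutral N=2 primaries $\Phi$ of weight zero. Their tree amplitude is [1,2]

$$
{\cal A}=\Big\langle\Phi_1\,G^+(\Phi_2)\,\tilde G^+(\Phi_3)\prod_{r=4}^N\int dz_r\,G^-(G^+(\Phi_r))\Big\rangle, \tag{2.5}
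$$

where $G(Y)$ is the simple pole of $G$ with $Y$, and $\langle\theta^1\theta^2\bar\theta^1\bar\theta^2e^{-i\rho+iH}\rangle=1$.

Suppose that $\Phi$ involves neither $\rho$ nor the internal fields. It is then physical if it is a weight-zero Virasoro primary having at most simple poles with $d^2$ and $\bar d^2$. Call the two residues $\Psi$ and $\bar\Psi$. By the N=2 algebra, $\bar d^2$ has at most a double pole with $\Psi$, whose coefficient will be called $-U$. Since $e^{-i\rho}(z)e^{i\rho}(0)=z(1-iz\partial\rho+\dots)$, one has $G^-(G^+(\Phi))=-U$. Writing $z_{rs}=z_r-z_s$, the amplitude becomes

$$
{\cal A}=\int\prod_{r=4}^Ndz_r\;z_{23}^2\,\Big\langle\Phi_1\Psi_2\bar\Psi_3\prod_{r=4}^NU_r\Big\rangle. \tag{2.6}
$$

## 3. Vertex operators

Label a state at level $n$ by two Grassmann variables $\eta,\bar\eta$ and four commuting spinors, with

$$
k=a\bar e+c\bar b,\qquad \mu=\langle ca\rangle,\qquad\bar\mu=[\bar e\bar b],\qquad -\tfrac12k^2=\mu\bar\mu=n. \tag{3.1}
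$$

The polarization $\epsilon=a\bar b$ is null and transverse. Define

$$
P=\epsilon\cdot\Pi,\quad \chi=[\bar e\bar\theta]-\eta,\quad \bar\chi=\langle c\theta\rangle-\bar\eta,\quad V=\exp\big(k\cdot y+\eta\theta_a-\bar\chi\bar\theta_b\big). \tag{3.2}
$$

The vertex operator is

$$
\Phi=P^nV=\partial_t^nE\,\big|_{t=0},\qquad E=e^{tP}V. \tag{3.3}
$$

Evaluation at $t=0$ will be understood below.

Let $D$ and $\bar D$ be the zero modes of $d$ and $\bar d$. They act by $D_v\theta=v$, $D_vy=v\bar\theta$, $\bar D_v\bar\theta=\bar v$, and through (2.3). The currents $d$ and $\bar d$ have only simple poles with $E$, and

$$
D_aE=\bar D_bE=0,\qquad D_uE=\xi E,\qquad\bar D_uE=\bar\xi E, \tag{3.4}
$$

where

$$
\xi=\chi+t\bar\theta'_b,\qquad\bar\xi=\bar\chi+t\theta'_a. \tag{3.5}
$$

Thus $d_a$ and $\bar d_b$ are regular with $E$, so $d^2$ and $\bar d^2$ have only simple poles. Since $\epsilon^2=\epsilon\cdot k=0$, the operator $\Phi$ is also a Virasoro primary of weight $n+k^2/2=0$. It is therefore physical.

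For $n>0$, the coefficient of $\Pi^n$ in $\Phi$ is the superfield $V_{\alpha(n)\dot\alpha(n)}=a_\alpha\cdots\bar b_{\dot\alpha}\cdots V$. It is transverse, is annihilated by $D^2$ and $\bar D^2$, and obeys $D^\alpha V_{\alpha\dots}=\bar D^{\dot\alpha}V_{\dots\dot\alpha}=0$. These constraints define the irreducible massive multiplet of superspin $n+\frac12$ [15].

The span of the operators (3.3) is super-Poincaré invariant, so it is the whole multiplet, with spins $n+1,\ n+\frac12,\ n+\frac12,\ n$. The coefficient of $\bar\eta\eta$ is the state of spin $n+1$ at $\alpha'm^2=n$. For $n=1$, this is the multiplet of [11]. For $n=0$, the choices $c=0$ and $\bar e=0$ give the two helicity multiplets of the gluon.

The residues of $d^2$ and $\bar d^2$ are

$$
\Psi=\partial_t^n\big[(d_a+\mu\bar\theta'_b)\,\xi E\big],\qquad\bar\Psi=\partial_t^n\big[\bar d_b\,\bar\xi E\big]. \tag{3.6}
$$

The term $\mu\bar\theta'_b$ is the finite remainder $k\cdot\big(a(\bar\theta(z)-\bar\theta(0))\big)/z$ of the contraction of $d_a(z)$ with $E(0)$.

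To find $U$, note that $\bar p_v(z)$ contracts as $\bar D_v/z+\bar D'_v/z^2$, where $\bar D'$ differentiates with respect to $\bar\theta'$. Write $\Psi=\partial_t^n\Psi_t$. Using $\bar D_bd_a=P$ and $\bar D_b\chi=\bar\mu$, one finds $\bar D'_b\Psi_t=0$ and

$$
\bar D'_u\Psi_t=(\mu\chi-td_a)E,\qquad \bar D_b\Psi_t=\big(P\chi-\bar\mu d_a+(tP-\mu\bar\mu)\bar\theta'_b\big)E. \tag{3.7}
$$

The triple pole of $\bar d^2$ with $\Psi_t$ is

$$
\bar D_b\bar D'_u\Psi_t=(\mu\bar\mu-tP)E. \tag{3.8}
$$

Since $\partial_t^n(tPE)=n\,\partial_t^nE$, both (3.8) and the last term of (3.7) drop out on shell.

The double pole is $\bar d_b\bar D'_u\Psi_t-\bar D_u\bar D_b\Psi_t$. The Schouten identity $\bar b[\bar e\bar u]-\bar\mu\bar u=\bar e$ gives

$$
\bar D_u\big[(P\chi-\bar\mu d_a)E\big]=\big[(a\bar e)\cdot\Pi+\theta'_a\chi+\bar\xi(P\chi-\bar\mu d_a)\big]E.
$$

Hence

$$
U=\partial_t^n\Big[\big(t\,\bar d_bd_a-\mu\,\bar d_b\chi-\bar\mu\,\bar\xi d_a+P\bar\xi\chi+(a\bar e)\cdot\Pi+\theta'_a\chi\big)E\Big]. \tag{3.9}
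$$

The auxiliary spinors $u$ and $\bar u$ have disappeared, as they should.

## 4. Koba–Nielsen formula for open superstrings

First consider the operators

$$
X_r=\exp\big(d_{w_r}+\bar d_{\bar w_r}+j_r\cdot\Pi+k_r\cdot y\big)\,g_r(\theta,\bar\theta,\theta',\bar\theta')
$$

at points $z_r$. Here $w_r,\bar w_r$ are anticommuting spinors, and the functions $g_r$ are arbitrary. The exponentials of $p$ and $\bar p$ translate the fermionic coordinates, so these take the values

$$
\theta_r=\theta_0-\sum_{s\ne r}\frac{w_s}{z_{rs}},\quad\theta_r'=\sum_{s\ne r}\frac{w_s}{z_{rs}^2},\quad\bar\theta_r=\bar\theta_0-\sum_{s\ne r}\frac{\bar w_s}{z_{rs}},\quad\bar\theta_r'=\sum_{s\ne r}\frac{\bar w_s}{z_{rs}^2}. \tag{4.1}
$$

Setting $J_r=j_r+w_r\bar\theta_r$, the remaining exponent of $X_r$ is

$$
k_r\cdot y+J_r\cdot\partial y-(j_r+\tfrac12w_r\bar\theta_r)\cdot(\theta_r'\bar\theta_r).
$$

After contracting the $y$'s, the coefficient of $z_{rs}^{-2}$ in the exponent is

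$$
J_r\cdot J_s-(j_r+\tfrac12w_r\bar\theta_r)\cdot(w_s\bar\theta_r)-(j_s+\tfrac12w_s\bar\theta_s)\cdot(w_r\bar\theta_s).
$$

The form $(w_r\bar\theta_r)\cdot(w_s\bar\theta_s)$ is symmetric under $\bar\theta_r\leftrightarrow\bar\theta_s$, so this coefficient involves only $\bar\theta_{rs}=\bar\theta_r-\bar\theta_s$. One obtains

$$
\Big\langle\prod_rX_r\Big\rangle=\int d^2\theta_0\,d^2\bar\theta_0\;\prod_{r<s}z_{rs}^{k_r\cdot k_s}\;e^F\prod_rg_r(\theta_r,\bar\theta_r,\theta_r',\bar\theta_r'), \tag{4.2}
$$

$$
F=\sum_{r\ne s}\frac{k_s\cdot J_r}{z_{rs}}+\sum_{r<s}\frac{j_r\cdot j_s+j_s\cdot(w_r\bar\theta_{rs})-j_r\cdot(w_s\bar\theta_{rs})-\frac12(w_r\bar\theta_{rs})\cdot(w_s\bar\theta_{rs})}{z_{rs}^2}. \tag{4.3}
$$

If several points are normal-ordered together, one omits the terms in which $r$ and $s$ belong to the same group. Derivatives with respect to sources and positions then generate every polynomial in the currents and their derivatives. So (4.2) determines (2.6) for states on any trajectory, once their vertex operators are given. For the leading trajectory, the answer can be written in closed form.

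Introduce commuting variables $t_r,\sigma_r$ and anticommuting variables $\psi_r,\bar\psi_r$, with $\int d^2\psi\,\psi\bar\psi=1$. Set

$$
w_r=\psi_ra_r,\qquad\bar w_r=\bar\psi_r\bar b_r,\qquad j_r=a_r(t_r\bar b_r+\sigma_r\bar e_r). \tag{4.4}
$$

One has $e^{\psi d_a+\bar\psi\bar d_b}=1+\psi d_a+\bar\psi\bar d_b+\psi\bar\psi\,\bar d_bd_a$. Therefore each operator in (3.3), (3.6) and (3.9) equals

$$
\partial_t^n\int d^2\psi\;W\,e^{d_w+\bar d_{\bar w}+j\cdot\Pi}\,V\,\Big|_{t=\sigma=0},
$$

with the respective weights

$$
\begin{aligned}
W^\Phi&=\psi\bar\psi,\qquad W^\Psi=-\bar\psi\xi+\mu\,\psi\bar\psi\,\bar\theta'_b\xi,\qquad W^{\bar\Psi}=\psi\bar\xi,\\
W^U&=t-\mu\psi\chi-\bar\mu\bar\psi\bar\xi+\psi\bar\psi\big(\bar\xi\chi\,\partial_t+\partial_\sigma+\theta'_a\chi\big).
\end{aligned} \tag{4.5}
$$

The derivatives in $W^U$ act on the exponential to their right. Applying (4.2), the correlator in (2.6) is the Koba–Nielsen factor times $\int d^2\theta_0d^2\bar\theta_0\,I(\theta_0,\bar\theta_0)$, where

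$$
\begin{aligned}
I={}&\prod_r\Big(\partial_{t_r}^{n_r}\int d^2\psi_r\Big)\,W_1^\Phi W_2^\Psi W_3^{\bar\Psi}\prod_{r\ge4}W_r^U\\
&\times\exp\Big(F+\sum_r\big(\eta_r\langle a_r\theta_r\rangle-\bar\chi_r[\bar b_r\bar\theta_r]\big)\Big)\Big|_{t=\sigma=0}.
\end{aligned} \tag{4.6}
$$

All fields on leg $r$ are evaluated at (4.1).

It remains to integrate over the zero modes. A shift $\theta_0\to\theta_0+\kappa$ leaves $F$ unchanged. By (3.2), it multiplies $I$ by $\exp\sum_r\eta_r\langle a_r\kappa\rangle$ and sends $\bar\eta_r\to\bar\eta_r-\langle c_r\kappa\rangle$.

A shift $\bar\theta_0\to\bar\theta_0+\bar\kappa$ changes $F$ by

$$
\sum_{r\ne s}\frac{k_s\cdot(w_r\bar\kappa)}{z_{rs}}=\sum_sk_s\cdot(\theta_s\bar\kappa)=\sum_s\big(\langle a_s\theta_s\rangle[\bar e_s\bar\kappa]+\langle c_s\theta_s\rangle[\bar b_s\bar\kappa]\big),
$$

where (4.1) and $\sum_sk_s=0$ have been used. Combined with the variations of $\chi_r$ and $\bar\chi_r[\bar b_r\bar\theta_r]$, this multiplies $I$ by $\exp\sum_r\bar\eta_r[\bar b_r\bar\kappa]$ and sends $\eta_r\to\eta_r-[\bar e_r\bar\kappa]$.

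It follows that $I(\theta_0,\bar\theta_0)=e^{\langle\theta_0Q\rangle}e^{[\bar\theta_0\bar Q]}I(0,0)$, where

$$
Q=\sum_r\Big(a_r\eta_r+c_r\frac{\partial}{\partial\bar\eta_r}\Big),\qquad\bar Q=\sum_r\Big(\bar b_r\bar\eta_r+\bar e_r\frac\partial{\partial\eta_r}\Big). \tag{4.7}
$$

These are the supersymmetry transformations of section 2, acting on the labels of the states. The zero-mode integral extracts ${\cal Q}=Q^1Q^2\bar Q^1\bar Q^2$, so

$$
\boxed{\;{\cal A}={\cal Q}\int\prod_{r=4}^Ndz_r\;z_{23}^2\prod_{r<s}|z_{rs}|^{k_r\cdot k_s}\;I(0,0)\;} \tag{4.8}
$$

where the $z_r$ are integrated in the cyclic order fixed by the Chan–Paton trace.

Since $\{Q,\bar Q\}=\sum_rk_r=0$, all four supercharges annihilate the integrand of (4.8). Lorentz invariance is also manifest, because only contracted spinors appear. The dependence on the mass levels enters through (3.1) and the order of the $t$ derivatives.

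## 5. Comparison with the RNS formalism

Two checks will be made, with every leg in its highest-spin state, $V\to\theta_a\bar\theta_be^{k\cdot y}$. Let $\langle rs\rangle=\langle a_ra_s\rangle$, $[rs]=[\bar b_r\bar b_s]$ and $\epsilon_{rs}=\langle rs\rangle[rs]$. Let $F_0$ be $F$ at $\psi=\bar\psi=\sigma=0$.

With $\Lambda$ denoting the RNS worldsheet fermion, the vertex operators in pictures $-1$ and $0$ are $\partial_t^n$ of

$$
\epsilon\cdot\Lambda\;e^{t\epsilon\cdot\partial x+k\cdot x},\qquad\big(\epsilon\cdot\partial x+(k\cdot\Lambda+t\epsilon\cdot\partial\Lambda)\,\epsilon\cdot\Lambda\big)e^{t\epsilon\cdot\partial x+k\cdot x}. \tag{5.1}
$$

For $N=3$, put the legs at $(\infty,1,0)$ and rescale $t_1$ by $z_1^2$. Only $\psi_2$ and $\bar\psi_3$ contribute to (4.1), and

$$
F=F_0+\psi_2\,k_3\cdot(a_2\bar\theta_0)-\psi_2\bar\psi_3\big(k_3\cdot(a_2\bar b_3)+t_1\langle12\rangle[13]\big).
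$$

The Grassmann integrals give

$$
{\cal A}=\prod_r\partial_{t_r}^{n_r}\Big[e^{F_0}\big(R+t_1\epsilon_{12}\epsilon_{13}+t_2\epsilon_{12}\epsilon_{23}+t_3\epsilon_{13}\epsilon_{23}\big)\Big], \tag{5.2}
$$

$$
R=\langle13\rangle[12]\,(k_3-k_2)\cdot(a_2\bar b_3)+\langle13\rangle[23]\,k_3\cdot(a_2\bar b_1)-\langle12\rangle[13]\,k_2\cdot(a_3\bar b_2).
$$

By the Schouten identity and transversality,

$$
R=\epsilon_{12}\,\epsilon_3\cdot k_1+\epsilon_{23}\,\epsilon_1\cdot k_2+\epsilon_{13}\,\epsilon_2\cdot k_3.
$$

So (5.2) equals the Wick contraction of (5.1) for all levels $n_1,n_2,n_3$, which is the amplitude studied in [9].

To test $U$, take any $N$ and choose $a_2=\dots=a_N=a$. Every $p$ in the correlator is then $p_a$, so $\theta_a$ is constant. One $\theta$ zero mode must come from $\langle a_1\theta\rangle$ on leg 1, which leaves nothing for $p_a$ to contract with. The other comes from $\bar\Psi_3\to-\bar p_b\theta_aP^ne^{k\cdot y}$. The remaining operators reduce to

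$$
U\to(P-\mu\bar p_b\bar\theta_b)P^ne^{k\cdot y},\qquad\Psi\to\big(\tfrac12P[\bar\theta\bar\theta]+\mu\bar\theta'_b\bar\theta_b\big)P^ne^{k\cdot y}.
$$

The second is the coincident limit of the first with $\frac12[\bar\theta\bar\theta](z_2)$. This insertion saturates the $\bar\theta$ zero modes. It also multiplies the propagator $S_{rs}=[sr]/z_{rs}$ between $\bar p_{b_r}$ and $\bar\theta_{b_s}$ by $z_{s2}/z_{r2}$. These factors cancel except for an overall $z_{12}/z_{32}$, leaving

$$
{\cal A}=-\langle a_1a\rangle\int\prod_{r\ge4}dz_r\;z_{12}z_{23}\prod_{r<s}|z_{rs}|^{k_r\cdot k_s}\prod_r\partial_{t_r}^{n_r}\big[e^{F_0}\det{\cal H}\big]. \tag{5.3}
$$

The rows of ${\cal H}$ are $r=3,2,4,\dots,N$ and the columns are $s=1,2,4,\dots,N$. With $S_{rr}=0$, the entries are

$$
{\cal H}_{3s}=S_{3s},\qquad{\cal H}_{rs}=\delta_{rs}\,\partial F_0/\partial t_r-\mu_rS_{rs}\quad(r\ne3).
$$

In the RNS computation, put legs 1 and 3 in picture $-1$, and split $\Lambda$ into its conjugate components along $a$ and $u$. Charge conservation removes the $\epsilon\cdot\partial\Lambda$ terms and the $a\bar e$ part of $k\cdot\Lambda$. The remaining contractions give the determinant in (5.3), and the ghosts give $z_{12}z_{23}$.

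## 6. Compactification-dependent states

Let $O$ be a neutral bosonic N=2 primary of weight $h$ in the internal theory, such as a Kaluza–Klein mode. Then $\Phi O$ is physical if the mass-shell condition is changed to $\mu\bar\mu=n+h$. The derivation of (3.6) is unaffected, while (3.8) and the last term of (3.7) now survive.

Define $O^\pm=G_C^\pm(O)$, $\tilde O=\tilde G_C^+(O)$ and $O^{-+}=G_C^-(O^+)$. Treating $e^{\pm i\rho}$ and $G_C^\pm$ as anticommuting, one finds

$$
\begin{aligned}
G^+(\Phi O)&=e^{i\rho}\Psi O+\Phi O^+,\qquad\tilde G^+(\Phi O)=e^{-2i\rho+iH}\bar\Psi O+e^{-i\rho}\Phi\tilde O,\\
G^-(G^+(\Phi O))&=\big(-U+h\,\partial_t^n[(\bar\xi\bar\theta'_b-i\partial\rho)E]\big)O-e^{i\rho}\Psi O^-+e^{-i\rho}\bar\Psi O^++\Phi O^{-+}.
\end{aligned} \tag{6.1}
$$

Substituting in (2.5) gives a finite sum of terms, each with three factors:

- The superspace factor is the Koba–Nielsen factor times ${\cal Q}I(0,0)$. The weights are chosen from (4.5) and $\psi\bar\psi\,\bar\xi\bar\theta'_b$ according to the operators present.
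- The $\rho$ factor is $\prod_{r<s}z_{rs}^{-q_rq_s}$ for charges with $\sum_rq_r=-1$. Any $\partial\rho$ is contracted using (2.1).
- The last factor is an internal correlator, which must be supplied by the compactification.

Supersymmetry therefore remains manifest term by term. If only legs 1 and 2 carry internal operators, conservation of $\rho$ charge selects a single term. The amplitude is then (4.8) with an extra factor $|z_{12}|^{-2h}$, for any compactification.

## 7. Koba–Nielsen formula for closed superstrings

A closed-string vertex operator is the product of two copies of (3.3). They have the same $k$ and $n$, with $k^2=-\alpha'm^2/2$, but independent spinors and Grassmann variables. The resulting N=2 multiplet has highest spin $2n+2$ and includes NS-NS, R-R and fermionic states.

The sphere correlator factorizes, so

$$
{\cal A}={\cal Q}_L{\cal Q}_R\int\prod_{r=4}^Nd^2z_r\;|z_{23}|^4\prod_{r<s}|z_{rs}|^{2k_r\cdot k_s}\;I_L\,I_R. \tag{7.1}
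$$

Here $I_L$ is (4.6) at $\theta_0=\bar\theta_0=0$. The function $I_R$ is the same expression with right-moving labels and $z_r\to\bar z_r$.

## 8. Koba–Nielsen formula in the presence of a D-brane

As in [1], take an even number of Dirichlet directions in the four-dimensional spacetime. On the real axis, $\theta_L=M\theta_R$ and $\bar\theta_L=\bar M\bar\theta_R$, and vectors are reflected by $M\otimes\bar M$. An R-symmetry rotation of the right-movers makes $M$ and $\bar M$ unimodular.

By the doubling trick [16], the right-moving half of leg $r$ becomes a chiral leg at $\bar z_r$ with spinors $(Ma,Mc,\bar M\bar b,\bar M\bar e)$. The prescription of [1] places $\Phi$ at $z_1$, $\Psi$ at $\bar z_2$, $\bar\Psi$ at $\bar z_1$, and $U$ at the other $2N-3$ points.

Including the $\rho$ factor, this correlator has weight zero at the three special points and weight one elsewhere. Dividing by the three separations of the special points gives a Möbius-invariant measure, and

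$$
{\cal A}={\cal Q}\int\frac{\prod_{r=1}^Nd^2z_r}{{\rm vol}\,SL(2,\mathbb R)}\;\frac{\bar z_2-\bar z_1}{(z_1-\bar z_2)(z_1-\bar z_1)}\prod_{A<B}z_{AB}^{k_A\cdot k_B}\;I_{2N}(0,0). \tag{8.1}
$$

The indices $A,B$ run over the $2N$ chiral legs, and $I_{2N}$ is (4.6) for these legs. The charges (4.7), summed over all $2N$ legs, are the four supersymmetries preserved by the brane.

## 9. Koba–Nielsen formula at one loop

For the uncompactified type II string, equation (3.7) of [3] reduces the one-loop topological prescription to

$$
\int d^2\tau\,\tau_2^{-6}\int\prod_rd^2z_r\,\Big\langle\!\Big\langle\prod_rU_{Lr}U_{Rr}\Big\rangle\!\Big\rangle.
$$

The double bracket is the normalized torus correlator of the periodic four-dimensional fields, with all sixteen fermionic zero modes saturated. The reduction uses only that the integrated vertex operators are independent of $\rho$ and of the internal fields. It therefore applies to (3.9).

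Let ${\cal E}(z)=\vartheta_1(z)/\vartheta_1'(0)$ and $f=\partial\log{\cal E}$. At fixed loop momentum $\ell$, the correlator splits into chiral halves [17]. Define $I^{(1)}$ by making the following changes in (4.6), at $\theta_0=\bar\theta_0=0$:

- Use the weight $W^U$ on every leg.
- Replace $1/z_{rs}\to f(z_{rs})$ and $1/z_{rs}^2\to-f'(z_{rs})$ in (4.1) and (4.3).
- Add $2\pi i\,\ell\cdot\sum_rJ_r$ to $F$.
- Insert $\delta^2(\sum_rw_r)\,\delta^2(\sum_r\bar w_r)$, which comes from the zero modes of $p$ and $\bar p$.

No new self-contractions arise, apart from those of $e^{k\cdot y}$ which normalize ${\cal E}$. Indeed, $f(z)-1/z$ vanishes at $z=0$, so only its derivative could contribute. That derivative either multiplies $J_r\cdot J_r=0$ or shifts $\theta'_r$ along $a_r$. The shift has no effect, because $\theta'_r$ enters only through $\langle a_r\theta'_r\rangle$.

The zero-mode argument of section 4 also goes through. The one new variation is proportional to $\ell\cdot(\sum_rw_r\,\bar\kappa)$, and it is killed by the delta function. Hence

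$$
{\cal A}^{(1)}={\cal Q}_L{\cal Q}_R\int\frac{d^2\tau}{\tau_2^4}\prod_rd^2z_r\,d^4\ell\;\Big|e^{i\pi\tau\ell^2+2\pi i\ell\cdot\sum_rk_rz_r}\prod_{r<s}{\cal E}(z_{rs})^{k_r\cdot k_s}\Big|^2\,I^{(1)}_LI^{(1)}_R, \tag{9.1}
$$

where the right-moving half uses the complex-conjugate worldsheet functions. With massive legs, (9.1) is a statement about the integrand. The integral needs the usual $i\epsilon$ prescription and mass renormalization.

For example, at $N=2$ the delta functions use up all the $\psi$'s and $\bar\psi$'s. Each $W^U$ reduces to $t$, and

$$
I^{(1)}\propto\epsilon_{12}\,\partial_{t_1}^n\partial_{t_2}^n\Big[t_1t_2\exp\big(-t_1t_2\epsilon_{12}f'(z_{12})+2\pi i\ell\cdot(t_1\epsilon_1+t_2\epsilon_2)\big)\Big].
$$

This vanishes for $n=0$, as required for a massless multiplet. For $n>0$, it gives the self-energy integrand of the whole multiplet at once.

In summary, (4.8), (7.1), (8.1) and (9.1) are manifestly super-Poincaré invariant formulas for any number of leading Regge multiplets at arbitrary levels. Equation (6.1) extends the tree amplitude to trajectories built on neutral internal primaries. Closed formulas for the subleading trajectories have not been given here, although (4.2) supplies the correlators they require.
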